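\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Brill--Noether existence over the ground field]{Brill--Noether existence over the ground field for totally degenerate curves}
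\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 14H51, 14H25, 14G20, 14T20.}

\begin{document}

\begin{abstract}
Let $C$ be a curve of genus $g$ over a complete discretely valued field $K$ with algebraically closed residue field, and suppose that $C$ has totally degenerate stable reduction. We show that $C$ carries a linear series of degree $d$ and rank $r$ defined over $K$ whenever the Brill--Noether number is at least $\eps g$, provided that the dual graph has large girth in terms of $r$ and $\eps$. The bound is asymptotically sharp, does not depend on the thicknesses of the nodes, and holds for almost all trivalent dual graphs. A variant applies to $p$-adic fields for large $p$. We also exhibit a graph for which Brill--Noether existence over $K$ fails on every regular smoothing. Hence none of the three conditions proposed by Christ and Ma as a route to Baker's existence conjecture holds for all graphs.
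\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field, the Brill--Noether existence theorem provides a line bundle of degree $d$ with at least $r+1$ independent sections on every smooth curve $C$ of genus $g$, as soon as
\begin{equation}\label{eq:rho}
\rho(g,r,d)=g-(r+1)(g-d+r)\geq 0.
\end{equation}
Here we take $r\geq 1$ and $d\leq g-1$, to which the remaining cases reduce by Serre duality. On a general curve, condition \eqref{eq:rho} is also necessary \cite[Chapter V]{ACGH}.

The proof is by intersection theory, and it gives no such line bundle over a field $K$ that is not algebraically closed. For example, a rational point on $C$ yields a pencil of degree at most $g$ over $K$, whereas \eqref{eq:rho} asks for degree about $g/2$. This paper concerns the case in which $K$ is discretely valued and $C$ degenerates to a stable curve $X$. The question is then whether limits of special line bundles exist on the given family, without a ramified base change.

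This question arises from Baker's conjecture that \eqref{eq:rho} guarantees a divisor of degree $d$ and rank at least $r$ on every finite graph of genus $g$ \cite[Conjecture 3.9]{Baker}. Caporaso \cite[\S 6]{Caporaso} proposed to obtain the divisor as the multidegree of a limit line bundle, but the argument has a gap \cite[Remark 4.8]{BJ}: a base change subdivides the dual graph. Christ and Ma \cite[\S 4.1]{CM} listed three conditions, each of which would close the gap. The middle one asks for a regular smoothing whose Brill--Noether variety $W^r_d(C)$ has a $K$-point.

It is not enough to find a line bundle on $X$ with many sections. Reducible curves have plenty of these, and even a uniform multidegree can violate the classic Clifford inequality \cite{Christ}. Such sections need not extend to $C$. We construct instead morphisms $X\to\PP^r$ that extend to \emph{every} smoothing of $X$, and whose degree is nearly as small as \eqref{eq:rho} allows.

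\subsection{Results}

A stable curve $X$ is \emph{totally degenerate} if all of its components are rational. The \emph{girth} of its dual graph $\GG_X$ is the length of a shortest cycle. For $r\geq 1$ and $0<\eps\leq 1$ we set
\begin{equation}\label{eq:gamma}
\gamma(r,\eps)=2\left\lceil \frac{4}{\eps}\right\rceil\left(4\left\lceil\log_2\frac{4r}{\eps}\right\rceil+1\right).
\end{equation}

\begin{thm}[Brill--Noether existence over the ground field]\label{thm:main}
Let $K$ be a complete discretely valued field with algebraically closed residue field. Let $C$ be a smooth curve of genus $g$ over $K$ with totally degenerate stable reduction $X$, and assume that $\GG_X$ has girth greater than $\gamma(r,\eps)$. If $d\leq g-1$ and
\[
\rho(g,r,d)\geq \eps g,
\]
then there is a nondegenerate morphism $C\to\PP^r_K$ of degree $d$ defined over $K$. In particular, $W^r_d(C)(K)\neq\emptyset$.
\end{thm}

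Thus, as the girth tends to infinity, $C$ has a $K$-rational series of rank $r$ and degree $\left(\frac{r}{r+1}+o(1)\right)g$, and its gonality over $K$ is at most $\left(\frac12+o(1)\right)g$. These constants are optimal, because a general smoothing of $X$ has no such series with $\rho<0$, even over $\overline K$. Nothing is assumed about the characteristic or about the thicknesses of the nodes.

We prove a more precise statement, Theorem~\ref{thm:nodal}, which applies to every totally degenerate stable curve and has an error term counting short cycles. It covers almost all maximally degenerate reduction types:

\begin{cor}\label{cor:random}
Fix $r$ and $\eps$. The proportion of simple trivalent graphs $G$ on $2g-2$ labelled vertices such that the conclusion of Theorem~\ref{thm:main} holds for all $K$ and all $C$ with $\GG_X=G$ tends to $1$ as $g\to\infty$.
\end{cor}

The construction uses only linear algebra. As a result it also works over other residue fields, once we allow base points. This includes $K=\mathbb Q_p$ for large $p$.

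\begin{thm}\label{thm:fields}
For all $r$ and $\eps$ there are constants $\gamma'$ and $\kappa$ with the following property. Let $K$ be a complete discretely valued field whose residue field has at least $\kappa$ elements. Let $C$ be a smooth curve of genus $g$ over $K$ with split totally degenerate stable reduction, whose dual graph is trivalent of girth greater than $\gamma'$. If $d\leq g-1$ and $\rho(g,r,d)\geq\eps g$, then $C$ has a line bundle $L$ of degree $d$, defined over $K$, with $h^0(C,L)\geq r+1$.
\end{thm}

The exact statement for all graphs is false, even if one is free to choose the smoothing. We show in Proposition~\ref{prop:necklace} and Remark~\ref{rmk:CM}:

\begin{thm}\label{thm:counter}
There is a trivalent graph $G$ of genus $4$ such that $W^1_3(C)$ has no $\mathbb C((t))$-point for the generic fiber $C$ of any regular smoothing of the curve with dual graph $G$. All three conditions of \cite[\S 4.1]{CM} fail for $G$, although $\rho(4,1,3)=0$.
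\end{thm}

These results do not settle Baker's conjecture. Theorem~\ref{thm:counter} shows that the proposed algebro-geometric route cannot prove it for all graphs, and Theorem~\ref{thm:main} shows that this route works up to an error $\eps g$ for graphs of large girth. We do not know whether the error can be removed for large girth, nor whether the asymptotic statement about $W^r_d(C)(K)$ holds without any hypothesis on short cycles.

\subsection{Previous results}

Baker \cite{Baker} deduced from his specialization lemma that the conjecture holds after a sufficiently fine uniform subdivision of the graph. Christ and Ma \cite{CM} bounded the degree of the necessary extension of $K$ by $g!\prod_{i=0}^r\frac{i!}{(g-d+r+i)!}$. They also gave a curve of genus $4$ for which the existence of a rational $g^1_3$ depends on the smoothing. That subdivision can lower the gonality of a graph was shown by van Dobben de Bruyn, Smit and van der Wegen \cite{DSW}.

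On the combinatorial side, Atanasov and Ranganathan \cite{AR} proved the conjecture for $g\leq 5$. Cools and Draisma \cite{CD} proved it for $r=1$ on an open cone of edge lengths for each trivalent graph. Recently, Manjunath \cite{Manjunath} established it up to a constant factor near degree $g-1$ for several families of expanders. These results concern divisors on graphs, and do not produce line bundles over $K$ on a given curve. The problem of an algebro-geometric proof is raised in \cite[\S 1.1]{AR}. We are not aware of an earlier existence theorem over $K$ near the Brill--Noether bound for curves whose reduction is a typical trivalent graph.

Several ingredients of our proof are classical. Building special curves by attaching rational curves at many points goes back to Sernesi \cite{Sernesi}, and the smoothing of nodal curves with rational bridges and tails is standard \cite{Kollar}. For a general smooth pointed curve, morphisms to $\PP^r$ with prescribed values are studied by Larson \cite{Larson} and by Farkas and Lian \cite{FL}. Proposition~\ref{prop:tree} is a version of their genus $0$ case for an arbitrary tree of rational curves. The difference from these works is that our curve $X$ is given in advance, and may have no moduli at all. General position has to come from the dual graph. The graph in Theorem~\ref{thm:counter} is the loop of loops, which Lim, Payne and Potashnik \cite{LPP} used for another purpose.

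\subsection{Structure of the paper}

Section~\ref{sec:conventions} fixes notation. Section~\ref{sec:maps} treats unobstructed morphisms from nodal curves and proves the interpolation statement for trees. In Section~\ref{sec:graphs} we cut a graph of large girth into a small number of trees, and order them so that each tree is attached to mutually independent parts of the earlier ones. Section~\ref{sec:counter} contains the counterexamples. We prove Theorem~\ref{thm:main} in Subsection~\ref{subsec:existence}, Corollary~\ref{cor:random} in Subsection~\ref{subsec:generic}, and Theorem~\ref{thm:fields} in Subsection~\ref{subsec:fields}.

\section{Notation and Conventions}\label{sec:conventions}

We work over a field $k$ of arbitrary characteristic. It is algebraically closed, except in Subsections~\ref{subsec:lifting} and~\ref{subsec:fields}. Curves over $k$ are projective and nodal, but not necessarily connected. A \emph{rational tree} is a connected curve of arithmetic genus $0$. A line bundle on a rational tree is determined by its multidegree.

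The dual graph $\GG_X$ has the components of $X$ as vertices and the nodes as edges. A loop is a cycle of length $1$, and two parallel edges form a cycle of length $2$. We call a graph \emph{stable} if it is connected and every vertex has valence at least $3$. These are the dual graphs of totally degenerate stable curves. A stable graph of genus $g$ has at most $2g-2$ vertices and at most $3g-3$ edges.

Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$. A \emph{smoothing} of a connected curve $X$ is a flat projective $R$-scheme $\cX$ with special fiber $X$ and smooth generic fiber $C$. It is \emph{regular} if the scheme $\cX$ is regular. We say that $C$ has stable reduction $X$ if $X$ is stable and $C$ is the generic fiber of a smoothing of $X$ over $R$ itself.

We fix $r\geq 1$ and write $V=k^{r+1}$, so that $\PP^r$ is the space of lines in $V$. The degree of a morphism $f\colon X\to\PP^r$ is the total degree of $f^*\cO(1)$; components of $X$ may be contracted. We write $\cT_f=f^*T_{\PP^r}$. If $f$ has degree $d$, the Euler sequence
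\begin{equation}\label{eq:euler}
0\to\cO_X\to V\otimes f^*\cO(1)\to\cT_f\to 0
\end{equation}
gives $\chi(\cT_f)=(r+1)d+r\chi(\cO_X)$. For $X$ connected of genus $g$, this number equals
\begin{equation}\label{eq:chi}
(r+1)d-r(g-1)=\rho(g,r,d)+r(r+2).
\end{equation}

\section{Unobstructed morphisms from nodal curves}\label{sec:maps}

\subsection{Lifting and gluing}\label{subsec:lifting}

In this subsection $k$ is any field, and connected means geometrically connected.

\begin{defn}
Let $P$ be a finite set of smooth $k$-points of a curve $X$. A morphism $f\colon X\to\PP^r$ is \emph{unobstructed along $P$} if $H^1(X,\cT_f(-P))=0$. If $P$ is empty, we just call $f$ \emph{unobstructed}.

A \emph{system} on $X$ is a line bundle $L$ with sections $s_0,\dots,s_r$, not all zero. It is \emph{unobstructed} if the map
\[
\mu\colon H^1(X,\cO_X)\to H^1(X,L)^{r+1},\qquad \xi\mapsto(\xi s_0,\dots,\xi s_r),
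\]
is surjective.
\end{defn}

By \eqref{eq:euler}, a morphism is unobstructed if and only if the system defining it is.

\begin{lma}\label{lma:lift}
Let $X$ be connected of genus $g$, and let $(L,s_0,\dots,s_r)$ be an unobstructed system of degree $d\leq g-1$. Then the system extends to every smoothing of $X$, and the extended sections are linearly independent on $C$. If the $s_i$ generate $L$, their extensions define a nondegenerate morphism $C\to\PP^r_K$ of degree $d$.
\end{lma}

\begin{proof}
Let $\pi$ be a uniformizer of $R$, and suppose the system has been extended modulo $\pi^n$. The line bundle extends modulo $\pi^{n+1}$, since $H^2(X,\cO_X)=0$. The obstruction to extending $s_i$ is a class in $H^1(X,L)$. Modifying the extension of the line bundle by $\xi\in H^1(X,\cO_X)$ changes this class by $\xi s_i$. As $\mu$ is surjective, we can make all $r+1$ obstructions vanish. Grothendieck's existence theorem then gives an extension to $\cX$.

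Next, $h^1(X,L)=h^0(X,L)-(d-g+1)>0$. A nontrivial relation $\sum c_is_i=0$ would therefore confine the image of $\mu$ to a proper subspace. So the $s_i$ are independent. A relation between their extensions could be scaled to have coefficients in $R$, one of them a unit, and would reduce to a relation between the $s_i$. The last claim follows from Nakayama's lemma and the properness of $\cX$.
\end{proof}

\begin{lma}\label{lma:glue}
Let $X=Y\cup Z$, where the subcurves $Y$ and $Z$ meet in a finite set $P$ of $k$-rational nodes, and let $f\colon X\to\PP^r$. If $f|_Y$ is unobstructed and $f|_Z$ is unobstructed along $P$, then $f$ is unobstructed. Moreover,
\[
\chi(\cT_f)=\chi(\cT_f|_Y)+\chi(\cT_f|_Z(-P)).
\]
\end{lma}

\begin{proof}
Use the exact sequence $0\to\cT_f|_Z(-P)\to\cT_f\to\cT_f|_Y\to 0$.
\end{proof}

\subsection{Restoring nodes}

We will first construct a morphism on a partial normalization of $X$. The next lemma says how much degree it costs to return to $X$.

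\begin{lma}\label{lma:nodes}
Let $X$ be connected of genus $g$, let $X'$ be its partial normalization at a set $N$ of nodes, and let $f\colon X'\to\PP^r$ be unobstructed. Let $N_0\subset N$ consist of the nodes whose two preimages have the same image under $f$. Then $X$ has an unobstructed morphism to $\PP^r$ of every degree $d$ such that
\begin{equation}\label{eq:nodes}
(r+1)d-r(g-1)\geq\chi(\cT_f)+|N|+(r+1)|N_0|.
\end{equation}
\end{lma}

\begin{proof}
Since $\chi(\cO_{X'})=1-g+|N|$, condition \eqref{eq:nodes} says that
\[
e=d-\deg f-|N|-|N_0|\geq 0.
\]
For $n\in N$ let $p_n,p_n'\in X'$ be its preimages, and choose one further smooth point $p$ of $X'$. Let $Z$ be the curve obtained from $X'$ by joining each $p_n$ to $p_n'$ with a bridge $E_n\simeq\PP^1$, and attaching a tail $E\simeq\PP^1$ at $p$.

We extend $f$ to a morphism $\widetilde f\colon Z\to\PP^r$ of degree $d$. For $n\notin N_0$, map $E_n$ isomorphically to the line through $f(p_n)$ and $f(p'_n)$. For $n\in N_0$, map $E_n$ with degree $2$ onto a line, sending both attaching points to $f(p_n)$. On $E$ take any morphism of degree $e$ with the correct value at $p$. By \eqref{eq:euler}, a morphism $\PP^1\to\PP^r$ of degree $\delta$ is unobstructed along any set of at most $\delta+1$ points. Hence $\widetilde f$ is unobstructed by Lemma~\ref{lma:glue}.

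Now blow up $X'\times\Aone$ at $(p,0)$ and at the points $(p_n,0)$. Then glue the strict transform of $\{p_n\}\times\Aone$ to $\{p'_n\}\times\Aone$, for each $n$. This gives a flat projective family of nodal curves over $\Aone$. Its fiber over $0$ is $Z$, and all other fibers are isomorphic to $X$. The relative scheme of morphisms to $\PP^r$ is smooth over $\Aone$ at $\widetilde f$, because $H^1(Z,\cT_{\widetilde f})=0$; see \cite[Theorem II.1.7]{Kollar}. So every neighbourhood of $\widetilde f$ contains morphisms from $X$. The degree is locally constant and being unobstructed is an open condition, which proves the claim.
\end{proof}

\subsection{Interpolation on rational trees}

A vector bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most one. This is an open condition in families. A balanced bundle $F$ satisfies $h^0(F)=\max\{0,\chi(F)\}$.

\begin{lma}\label{lma:balanced}
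Let $q_1,\dots,q_n\in\PP^1$ be distinct points and let $0\leq c_i\leq r+1$. For general subspaces $\Lambda_i\subset V$ of codimension $c_i$, the bundle
\[
F(\Lambda_1,\dots,\Lambda_n)=\ker\Big(V\otimes\cO_{\PP^1}\to\bigoplus_i (V/\Lambda_i)\otimes\cO_{q_i}\Big)
\]
is balanced.
\end{lma}

\begin{proof}
It suffices to give one example. Index the coordinates of $V$ by $\ZZ/(r+1)$, and divide the integers $1,\dots,\sum c_i$ into consecutive blocks of lengths $c_1,\dots,c_n$. Let $\Lambda_i$ be cut out by the coordinates whose indices occur in the $i$-th block. Then the kernel is $\bigoplus_j\cO(-m_j)$, where $m_j$ counts the integers among $1,\dots,\sum c_i$ with residue $j$. The $m_j$ differ by at most one.
\end{proof}

In the next statement, neither the curve nor the points are assumed to be general.

\begin{prop}\label{prop:tree}
Let $Z$ be a rational tree and $P$ a finite set of smooth points of $Z$. Then there is a morphism $f\colon Z\to\PP^r$ that is unobstructed along $P$ and satisfies $\chi(\cT_f(-P))\leq r$.
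\end{prop}

\begin{proof}
Choose a smooth point $p_0\notin P$. We show by induction on the number of components that there is an $f$ with
\begin{equation}\label{eq:induction}
H^1(Z,\cT_f(-P))=0\qquad\text{and}\qquad H^0(Z,\cT_f(-P-p_0))=0.
\end{equation}
The second condition says that $H^0(Z,\cT_f(-P))$ injects into the tangent space of $\PP^r$ at $f(p_0)$, so \eqref{eq:induction} implies the claim.

Let $Y\simeq\PP^1$ be the component containing $p_0$. Let $q_1,\dots,q_n$ be the points of $Y$ that are nodes of $Z$ or belong to $P$. If $q_i$ is a node, let $Z_i$ be the rational tree attached to $Y$ at $q_i$, and put $P_i=P\cap Z_i$. By induction there is a morphism $f_i\colon Z_i\to\PP^r$ satisfying \eqref{eq:induction} for $P_i$ and $q_i$. Evaluation at $q_i$ identifies $H^0(Z_i,\cT_{f_i}(-P_i))$ with a subspace $W_i$ of the tangent space at $f_i(q_i)$. Set $c_i=r-\dim W_i$. If $q_i\in P$, set $W_i=0$ and $c_i=r$.

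\medskip
\emph{Step 1: The morphism on $Y$.}
Choose general subspaces $\Lambda_i\subset V$ of codimension $c_i$. They are nonzero. Let $F=F(\Lambda_1,\dots,\Lambda_n)$, and let $F_i\subset F$ be obtained by replacing $\Lambda_i$ with $0$. By Lemma~\ref{lma:balanced} all of these bundles are balanced. Let $\delta$ be the integer for which $e=\chi(F(\delta))$ satisfies $1\leq e\leq r+1$. Then
\begin{equation}\label{eq:splitting}
F(\delta)\simeq\cO^{e}\oplus\cO(-1)^{r+1-e}.
\end{equation}
Furthermore, $h^0(F_i(\delta))=\max\{0,e-\dim\Lambda_i\}<e$. Hence a general section $s$ of $F(\delta)$, viewed as a section of $V\otimes\cO(\delta)$, vanishes at none of the $q_i$. It does not vanish elsewhere either, by \eqref{eq:splitting} and because the two bundles agree away from the $q_i$. So $s$ defines a morphism $f_Y\colon Y\to\PP^r$ with $f_Y(q_i)\in\PP(\Lambda_i)$.

\medskip
\emph{Step 2: Gluing.}
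The group $\PGL(V)$ acts transitively on pairs consisting of a point of $\PP^r$ and a subspace of given dimension of its tangent space. After translating each $f_i$, we may therefore assume that $f_i(q_i)=f_Y(q_i)$ and that $W_i$ is the tangent space of $\PP(\Lambda_i)$ at this point. The morphisms glue to $f\colon Z\to\PP^r$.

\medskip
\emph{Step 3: Cohomology.}
Let $\mathcal G\subset\cT_{f_Y}$ be the sheaf of sections whose value at $q_i$ lies in $W_i$, for all $i$. Its preimage in $V\otimes\cO(\delta)$ under \eqref{eq:euler} is $F(\delta)$. Thus
\begin{equation}\label{eq:G}
\mathcal G\simeq F(\delta)/\cO\cdot s\simeq\cO^{e-1}\oplus\cO(-1)^{r+1-e}.
\end{equation}
Consider the exact sequence
\[
0\to\cT_f(-P)\to\cT_{f_Y}\oplus\bigoplus_{q_i\notin P}\cT_{f_i}(-P_i)\to\bigoplus_{i=1}^n\cT_f|_{q_i}\to 0.
\]
The middle term has no $H^1$, and $H^0(\cT_{f_i}(-P_i))$ maps isomorphically onto $W_i$. Hence $H^0$ and $H^1$ of $\cT_f(-P)$ are the kernel and cokernel of
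\[
H^0(Y,\cT_{f_Y})\to\bigoplus_i\left(\cT_f|_{q_i}\right)/W_i .
\]
These are $H^0(Y,\mathcal G)$ and $H^1(Y,\mathcal G)$. By \eqref{eq:G}, the second group is zero, and no nonzero section of $\mathcal G$ vanishes at $p_0$. This proves \eqref{eq:induction}.
\end{proof}

For each pair $(Z,P)$ we fix a morphism as in Proposition~\ref{prop:tree}, and let $L$ be its pullback of $\cO(1)$. We denote by $U(Z,P)$ the set of all morphisms $Z\to\PP^r$ that have the multidegree of $L$ and are unobstructed along $P$. All of them satisfy $\chi(\cT_f(-P))\leq r$.

\begin{cor}\label{cor:tree}
The set $U(Z,P)$ is a nonempty, $\PGL(V)$-invariant open subset of $\PP(V\otimes H^0(Z,L))$. The evaluation map
\[
\operatorname{ev}\colon U(Z,P)\to(\PP^r)^P
\]
is smooth, and each of its fibers is an open subset of a linear subspace.
\end{cor}

\begin{proof}
Generating $L$ and being unobstructed along $P$ are open and invariant conditions. Since $H^1(Z,\cO_Z)=0$, sequence \eqref{eq:euler} identifies the tangent space at $f$ with $H^0(Z,\cT_f)$. The differential of $\operatorname{ev}$ is restriction to $P$, and it is surjective because $H^1(Z,\cT_f(-P))=0$. Prescribing the values at $P$ is a linear condition on $V\otimes H^0(Z,L)$.
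\end{proof}

\section{Graph theoretic notions}\label{sec:graphs}

In this section $G$ is a stable graph of genus $g$. We fix $r$ and $\eps$, and put
\[
h=\left\lceil\log_2\frac{4r}{\eps}\right\rceil,\qquad q=\left\lceil\frac4\eps\right\rceil,\qquad\text{so that}\qquad\gamma(r,\eps)=2q(4h+1).
\]
Let $S$ be a set of edges of $G$ meeting every cycle of length at most $\gamma(r,\eps)$. We write $H=G-S$. This graph may be disconnected.

\subsection{Cells}

\begin{lma}\label{lma:cells}
The vertices of $H$ can be partitioned into $m\leq 2^{-h}g+2|S|$ sets, each of which induces in $H$ a tree of diameter at most $4h$.
\end{lma}

\begin{proof}
All distances are taken in $H$. Choose a maximal set of vertices at pairwise distance at least $2h+1$, call them centers, and order them. Every vertex is within distance $2h$ of a center. Assign it to the nearest one, breaking ties by the chosen order.

If $v$ is assigned to $c$, so is every vertex on a shortest path from $v$ to $c$. Each part therefore has a spanning tree in which all vertices are within distance $2h$ of the center. Any further edge of $H$ inside the part would create a cycle of length at most $4h+1$. So each part induces a tree of diameter at most $4h$.

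At most $2|S|$ parts contain an endpoint of an edge of $S$. In any other part, all vertices have valence at least $3$ in $H$. Such a part contains the ball of radius $h$ around its center, and so it has at least $3\cdot2^h-2\geq 2^{h+1}$ vertices. Since $G$ has at most $2g-2$ vertices, the bound on $m$ follows.
\end{proof}

We call these trees \emph{cells}. Let $\overline H$ be the graph obtained from $H$ by contracting each cell to a vertex. A cycle of length $\ell$ in $\overline H$ lifts to a cycle of length at most $\ell(4h+1)$ in $H$. Hence $\overline H$ has no cycle of length at most $2q$.

\subsection{Levels and cones}\label{subsec:levels}

Assign to each cell a \emph{level} in $\{1,\dots,q\}$, and let $B$ be the set of edges of $\overline H$ joining two cells of the same level. If the levels are chosen independently and uniformly at random, each edge of $\overline H$ lies in $B$ with probability $1/q$. We can therefore fix a choice with $|B|\leq 3g/q$. With Lemma~\ref{lma:cells} this gives
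\begin{equation}\label{eq:counts}
rm\leq\frac{\eps g}{4}+2r|S|\qquad\text{and}\qquad|B|\leq\frac{3\eps g}{4}.
\end{equation}

A path in $\overline H$ is \emph{descending} if the level strictly decreases along it. It then has length at most $q-1$. The \emph{cone} $\cD(T)$ of a cell $T$ is the set of cells that can be reached from $T$ by a descending path, including $T$ itself. A set of cells is \emph{closed} if it contains the cone of each of its members.

\begin{lma}\label{lma:cones}
\begin{enumerate}
\item Let $e_1,\dots,e_n$ be the edges of $\overline H$ from a cell $T$ to cells of lower level, and let $T_i$ be the other end of $e_i$. Then $\cD(T_1),\dots,\cD(T_n)$ are pairwise disjoint.
\item If an edge of $B$ joins $T_1$ and $T_2$, then $\cD(T_1)$ and $\cD(T_2)$ are disjoint.
\end{enumerate}
\end{lma}

\begin{proof}
In (1), a common member of two cones would be the end of two different descending paths from $T$. Their union would contain a cycle of length at most $2q-2$. In (2), a common member would give a walk from $T_1$ to $T_2$ of length at most $2q-2$ that avoids $B$. Together with the given edge it would contain a cycle of length at most $2q-1$. There are no such cycles in $\overline H$.
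\end{proof}

\section{Counterexamples}\label{sec:counter}

Before turning to the existence theorem, we describe two ways in which short cycles cause problems. The first concerns unobstructed morphisms.

\begin{ex}\label{ex:triangles}
Replace every vertex of a trivalent graph by a triangle, and let $X$ be the totally degenerate curve with the resulting dual graph. If $X$ has genus $g$, there are $(2g-2)/3$ triangles, and each corresponds to a subcurve $Y$ of genus $1$. Let $f\colon X\to\PP^r$ be unobstructed. Then $H^1(Y,\cT_f|_Y)=0$, so $f$ is not constant on $Y$. It cannot have degree $1$ on $Y$ either: two components would be contracted to one point, and $f$ would not be injective on the third. Hence $\deg f\geq 4(g-1)/3$. So the term involving $|S|$ cannot be omitted from Theorem~\ref{thm:nodal} below.
\end{ex}

The second concerns rational points. Let $G$ have vertices $u_i,v_i$ for $i=1,2,3$, with two edges between $u_i$ and $v_i$, and one \emph{connecting} edge between $v_i$ and $u_{i+1}$. The indices $1,2,3$ are read cyclically. This graph is trivalent of genus $4$, and there is a unique totally degenerate curve $X$ with $\GG_X=G$.

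\begin{prop}\label{prop:necklace}
Assume that $k$ does not have characteristic $2$. Let $\cX$ be a regular smoothing of $X$ over $R=k[[t]]$, with generic fiber $C$.
\begin{enumerate}
\item There is no line bundle $L$ of degree $3$ on $C$ with $h^0(C,L)\geq2$.
\item The curve $C$ is not hyperelliptic, and its two $g^1_3$'s are defined over $K'=K(\sqrt t)$. Neither of them extends to a line bundle on $\cX\otimes_R k[[\sqrt t]]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_i\subset X$ be the genus $1$ subcurve corresponding to $\{u_i,v_i\}$, and let $n_i=Y_i\cap Y_{i+1}$. Choose a basis $\omega_0,\dots,\omega_3$ of $H^0(\cX,\omega_{\cX/R})$ with the following restrictions to $X$. The form $\omega_0$ has nonzero residues at $n_1,n_2,n_3$. For $i\geq1$, the form $\omega_i$ is a generator of $H^0(Y_i,\omega_{Y_i})$, extended by zero. As a section of $\omega_X|_{Y_i}$, it has simple zeros at $n_{i-1}$ and $n_i$ and no other zeros.

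\medskip
\emph{Step 1: Every nonzero element $Q$ of the kernel of $\Sym^2H^0(C,\omega_C)\to H^0(C,\omega_C^{2})$ has nonzero discriminant of odd valuation.}
Scaling $Q$ changes the discriminant by a fourth power. We may thus assume that $Q$ has coefficients in $R$ and nonzero reduction $\overline Q$. On $Y_i$ only $\omega_0$ and $\omega_i$ are nonzero, and their ratio is not constant on either component. So the coefficients of $\omega_0^2$, $\omega_0\omega_i$ and $\omega_i^2$ in $\overline Q$ vanish, and
\[
Q=c_1\,\omega_1\omega_2+c_2\,\omega_2\omega_3+c_3\,\omega_3\omega_1+tQ'
\]
with $c_1,c_2,c_3\in k$ not all zero. Let $c_0\in k$ be the reduction of the coefficient of $\omega_0^2$ in $Q'$.

Since $\cX$ is regular, its completed local ring at $n_i$ is $k[[x,y]]$ with $t=xy$, where $Y_i$ is given by $y=0$. Let $\mathfrak m=(x,y)$. In a local trivialization of $\omega_{\cX/R}$ we have
\begin{equation}\label{eq:local}
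\omega_0\in\lambda+\mathfrak m,\qquad\omega_i\in\alpha x+\mathfrak m^2,\qquad\omega_{i+1}\in\beta y+\mathfrak m^2,\qquad\omega_{i+2}\in\mathfrak m^2,
\end{equation}
with $\lambda,\alpha,\beta\in k^*$. Modulo $\mathfrak m^3$, the relation $Q=0$ reads $(c_i\alpha\beta+c_0\lambda^2)xy=0$. Hence $c_i=0$ if and only if $c_0=0$, and so $c_0,c_1,c_2,c_3$ are all nonzero. The determinant of the symmetric matrix of $Q$ is congruent to $\frac14c_0c_1c_2c_3\,t$ modulo $t^2$, as needed.

\medskip
\emph{Step 2: Proof of (1).}
Suppose that $L$ exists. By Riemann--Roch, we can choose independent sections $s_1,s_2$ of $L$ and $s'_1,s'_2$ of $\omega_C\otimes L^{-1}$. Then
\[
Q=(s_1s'_1)(s_2s'_2)-(s_1s'_2)(s_2s'_1)
\]
lies in the kernel. It is nonzero in $\Sym^2H^0(C,\omega_C)$ by unique factorization, as $s_1s'_1$ is proportional to neither $s_1s'_2$ nor $s_2s'_1$. It is obtained from $z_1z_4-z_2z_3$ by a linear substitution, so its discriminant is a square, possibly zero. This contradicts Step 1.

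\medskip
\emph{Step 3: Proof of (2).}
We saw that $c_1\neq0$ whenever $\overline Q\neq 0$, so the kernel has dimension one. Hence $C$ is not hyperelliptic, and its canonical model lies on the smooth quadric $Q=0$. The two $g^1_3$'s are cut out by the rulings. By Step 1 they are defined over $K'$ and exchanged by the nontrivial automorphism $\sigma$ of $K'/K$.

Choose a point of the cone $\overline Q=0$ at which the partial derivatives with respect to $\omega_1,\omega_2,\omega_3$ are all nonzero. By Hensel's lemma it lifts to a $K$-point of the quadric. The tangent plane there is given by a form $\eta$ that reduces to $a_1\omega_1+a_2\omega_2+a_3\omega_3$ with all $a_i\neq0$. This plane contains one line of each ruling. Over $K'$ we thus have $\operatorname{div}\eta=D+\sigma D$, where $D$ belongs to one of the $g^1_3$'s.

On $X$, the form $\eta$ vanishes only at the $n_i$. By \eqref{eq:local}, its zero locus near $n_i$ is a regular curve transverse to both branches of $X$. So $\operatorname{div}\eta$ consists of three pairs of conjugate $K'$-points, one pair for each $n_i$, and $D$ contains one point from each pair.

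The minimal resolution of $\cX\otimes_Rk[[\sqrt t]]$ has an exceptional curve $E_e$ over each edge $e$ of $G$. The closure of $D$ has degree $1$ on $E_e$ if $e$ is a connecting edge, and degree $0$ otherwise. Suppose $\cO(D)$ extends to $\cX\otimes_Rk[[\sqrt t]]$. Then some twist by a vertical divisor has degree $0$ on every $E_e$. Let $\varphi(w)$ be the coefficient in this divisor of the component corresponding to a vertex $w$ of $G$. Since $E_e^2=-2$, the sum $\varphi(w)+\varphi(w')$ over the ends of $e$ is odd exactly if $e$ is a connecting edge. But $G$ has a cycle containing exactly three connecting edges, and summing over it gives a contradiction. The claim for $\sigma D$ follows by applying $\sigma$.
\end{proof}

\begin{rmk}\label{rmk:CM}
The conditions of \cite[\S 4.1]{CM} ask for a regular smoothing over $\mathbb C[[t]]$ such that (1) the closure of $W^r_d(C)$ in $\Pic^d_{\cX/R}$ meets the special fiber; (2) $W^r_d(C)$ has a $K$-point; or (3) the closure in some compactification has a reduced component in its special fiber. Each implies the previous one.

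In our example $W^1_3(C)$ is a single closed point with residue field $K'$. If (1) held, this point would extend to a $k[[\sqrt t]]$-point of $\Pic^3_{\cX/R}$. Since $\cX$ has a section, that point would be given by a line bundle, contrary to Proposition~\ref{prop:necklace}. This proves Theorem~\ref{thm:counter}. The graph $G$ itself does satisfy Baker's conjecture \cite{AR}.
\end{rmk}

\section{The existence theorem}

\subsection{Unobstructed morphisms near the Brill--Noether bound}\label{subsec:existence}

\begin{thm}\label{thm:nodal}
Let $X$ be a totally degenerate stable curve of genus $g$. Let $S$ be a set of edges of $\GG_X$ that meets every cycle of length at most $\gamma(r,\eps)$. If
\[
\rho(g,r,d)\geq\eps g+(3r+2)|S|,
\]
then there is an unobstructed morphism $X\to\PP^r$ of degree $d$. If moreover $d\leq g-1$, then the generic fiber of every smoothing of $X$ has a nondegenerate morphism to $\PP^r_K$ of degree $d$.
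\end{thm}

Theorem~\ref{thm:main} is the case $S=\emptyset$.

\begin{proof}
The second claim follows from the first by Lemma~\ref{lma:lift}. To prove the first, apply Section~\ref{sec:graphs} to $G=\GG_X$, and let $X'$ be the partial normalization of $X$ at the nodes in $S\cup B$. Then $X'$ is a union of rational trees $X_T$, one for each cell $T$, and two of them meet only if their levels differ. Let $P_T\subset X_T$ be the set of points at which $X_T$ meets trees of lower level. Write $U_T=U(X_T,P_T)$, as in Corollary~\ref{cor:tree}.

For a closed set $\cD$ of cells, let
\[
M(\cD)\subset\prod_{T\in\cD}U_T
\]
be the closed subscheme of tuples $(f_T)$ that agree wherever two of the $X_T$ meet. It is invariant under the diagonal action of $\PGL(V)$. The scheme $M(\emptyset)$ is a point.

\medskip
\emph{Step 1: If $M(\cD)$ is nonempty, then it is irreducible, and the projection $M(\cD)\to M(\cD')$ is dominant for every closed $\cD'\subset\cD$.}
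Suppose $\cD'\neq\cD$, and let $T$ have maximal level in $\cD\setminus\cD'$. No cell of $\cD$ has an edge descending to $T$. Therefore $\cD\setminus\{T\}$ is closed, and
\begin{equation}\label{eq:fiber product}
M(\cD)=M(\cD\setminus\{T\})\times_{(\PP^r)^{P_T}}U_T .
\end{equation}
By Corollary~\ref{cor:tree}, the projection to the first factor is smooth, and its nonempty fibers are irreducible. Repeating this, we write $M(\cD)\to M(\cD')$ as a composition of such morphisms. An open morphism with irreducible target and irreducible nonempty fibers has irreducible or empty source. Taking $\cD'=\emptyset$ gives the first claim. The second follows, since the projection is open and $M(\cD')$ is irreducible.

\medskip
\emph{Step 2: Suppose $M(\cD)$ is nonempty, and $T_1,\dots,T_n\in\cD$ have pairwise disjoint cones. Then for any points $x_i\in X_{T_i}$, the map}
\[
M(\cD)\to(\PP^r)^n,\qquad(f_T)\mapsto\big(f_{T_1}(x_1),\dots,f_{T_n}(x_n)\big),
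\]
\emph{is dominant.}
Let $\cD'$ be the union of the cones. Trees from two different cones do not meet in $X'$, since the one of lower level would belong to both cones. Hence
\[
M(\cD')=M(\cD(T_1))\times\dots\times M(\cD(T_n)).
\]
Each factor is nonempty, and evaluation at $x_i$ is a $\PGL(V)$-equivariant map from the $i$-th factor to $\PP^r$. It is therefore surjective. So $M(\cD')\to(\PP^r)^n$ is surjective, and the claim follows from Step 1.

\medskip
\emph{Step 3: Every $M(\cD)$ is nonempty.}
We argue by induction on $|\cD|$. Let $T$ have maximal level in $\cD$. The points of $P_T$ lie on trees of lower level, whose cones are pairwise disjoint by Lemma~\ref{lma:cones}~(1). By induction and Step 2, the map $M(\cD\setminus\{T\})\to(\PP^r)^{P_T}$ is dominant. The image of $U_T$ is open and nonempty by Corollary~\ref{cor:tree}. So the fiber product \eqref{eq:fiber product} is nonempty.

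\medskip
\emph{Step 4: Conclusion.}
Let $\cD$ be the set of all cells. A general point of $M(\cD)$ is a morphism $f\colon X'\to\PP^r$. Adding the trees in order of increasing level and applying Lemma~\ref{lma:glue}, we find that $f$ is unobstructed and that
\begin{equation}\label{eq:total chi}
\chi(\cT_f)=\sum_T\chi\big(\cT_{f_T}(-P_T)\big)\leq rm .
\end{equation}
By Lemma~\ref{lma:cones}~(2) and Step 2, the two preimages of each node in $B$ have different images under $f$. We may thus apply Lemma~\ref{lma:nodes} with $N=S\cup B$ and $N_0\subset S$. By \eqref{eq:total chi} and \eqref{eq:counts}, the right hand side of \eqref{eq:nodes} is at most
\[
rm+|B|+(r+2)|S|\leq\eps g+(3r+2)|S|.
\]
The left hand side is at least $\rho(g,r,d)$ by \eqref{eq:chi}. So \eqref{eq:nodes} holds, and the lemma gives the required morphism.
\end{proof}

\begin{rmk}\label{rmk:subdivision}
Let $f$ be the morphism of Theorem~\ref{thm:nodal}, with $d\leq g-1$. Let $G'$ be any subdivision of $\GG_X$, and choose a smoothing of $X$ whose minimal resolution has dual graph $G'$. The extension of $f^*\cO(1)$ has degree $0$ on the exceptional curves. By the specialization lemma \cite[Lemma 2.8]{Baker}, the multidegree of $f^*\cO(1)$ has rank at least $r$ on $G'$. So one divisor works for all subdivisions of $\GG_X$ at once, and it lifts to every smoothing of $X$.
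\end{rmk}

\subsection{Generic behaviour}\label{subsec:generic}

A random trivalent graph usually has small girth. It has few short cycles, however, and this is all that Theorem~\ref{thm:nodal} requires.

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Let $G$ be a uniformly random simple trivalent graph on $2g-2$ labelled vertices. As $g\to\infty$, it is connected with probability tending to $1$, and the number of its cycles of any fixed length converges in distribution to a Poisson variable \cite[\S\S 2.4 and 7.6]{Bollobas}. Let $S$ contain one edge from each cycle of length at most $\gamma(r,\eps/2)$. Then $(3r+2)|S|\leq\eps g/2$ with probability tending to $1$. In that case Theorem~\ref{thm:nodal}, with $\eps/2$ in place of $\eps$, gives the claim.
\end{proof}

\subsection{Other residue fields}\label{subsec:fields}

Now let $k$ be any field. A totally degenerate curve $X$ over $k$ is \emph{split} if its normalization is a disjoint union of copies of $\PP^1_k$ and all preimages of nodes are $k$-rational. The proof of Lemma~\ref{lma:nodes} need not produce a morphism defined over $k$. We replace it by the following statement, which introduces base points.

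\begin{lma}\label{lma:base points}
Let $X$ be split and connected of genus $g$, and let $\nu\colon X'\to X$ be its partial normalization at a set $N$ of nodes. If $f\colon X'\to\PP^r_k$ is unobstructed, then $X$ has an unobstructed system whose degree $d_0$ satisfies
\[
(r+1)d_0-r(g-1)=\chi(\cT_f)+(r+2)|N|.
\]
\end{lma}

\begin{proof}
Let $L'=f^*\cO(1)$, and choose a line bundle $L$ on $X$ with $\nu^*L\simeq L'(\nu^{-1}N)$. Its degree $d_0=\deg f+2|N|$ satisfies the stated equation. The subsheaf of sections of $L$ that vanish at $N$ is $\nu_*L'$, so the sections defining $f$ are sections of $L$. The map $\mu$ for this system factors as
\[
H^1(X,\cO_X)\to H^1(X',\cO_{X'})\to H^1(X',L')^{r+1}\to H^1(X,L)^{r+1}.
\]
The outer maps are surjective, since they come from inclusions of sheaves with cokernels of finite length. The middle map is surjective because $f$ is unobstructed.
\end{proof}

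\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Put $\eps'=\eps/(2r+4)$ and $\gamma'=\gamma(r,\eps')$. Let $X$ be the stable reduction of $C$. We use the notation from the proof of Theorem~\ref{thm:nodal}, with $\eps'$ in place of $\eps$ and $S=\emptyset$. Since $X$ is split, the schemes $U_T$ and $M(\cD)$ are defined over $k$. We will find a set $B'$ of at most $\eps'g$ further nodes, and an unobstructed morphism $f$ over $k$ on the partial normalization at $B\cup B'$, with $\chi(\cT_f)\leq rm$.

\medskip
\emph{Step 1: Suppose $k$ is infinite.}
In \eqref{eq:fiber product}, the projection to the first factor is open, and its fibers over $k$-points are open subsets of projective spaces over $k$. By induction, the $k$-points are dense in every $M(\cD)$. We take $B'=\emptyset$ and let $f$ be given by a $k$-point of $M(\cD)$, where $\cD$ is the set of all cells.

\medskip
\emph{Step 2: Suppose $k$ is finite.}
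We first claim that there is a constant $c=c(r,\eps)$ such that, for every cell $T$,
\begin{equation}\label{eq:density}
\big|\operatorname{ev}(U_T(k))\big|\geq\Big(1-\frac{c}{|k|}\Big)\,\big|\PP^r(k)\big|^{|P_T|}.
\end{equation}
The graph is trivalent and the cells have diameter at most $4h$. So there are finitely many combinatorial types of pairs $(X_T,P_T)$. Each has a model over $\ZZ$, obtained by placing the three nodes of $X$ on each component at $0,1,\infty$. There are also finitely many possible multidegrees, because $\chi_T=\chi(\cT_{f_T}(-P_T))\leq r$. Thus $U_T$ is the base change of one of finitely many open subschemes of projective spaces over $\ZZ$. Being nonempty, it contains the complement of a hypersurface of bounded degree. Its dimension is $r|P_T|+\chi_T$, and so
\[
|U_T(k)|\geq|k|^{r|P_T|+\chi_T}\big(1-O(|k|^{-1})\big).
\]
Each fiber of $\operatorname{ev}$ has at most $|\PP^{\chi_T}(k)|$ rational points. This proves \eqref{eq:density}.

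We now choose the morphisms $f_T$ at random, in order of increasing level, with independent randomness for each cell. The earlier choices prescribe a value at each point of $P_T$. If this tuple lies in $\operatorname{ev}(U_T(k))$, choose $f_T$ uniformly among the $k$-points of the fiber. Otherwise say that $T$ \emph{fails}, and let $f_T$ be the constant map to a uniformly random point of $\PP^r(k)$.

This rule is equivariant under $\PGL_{r+1}(k)$. Hence the value of $f_T$ at any given $k$-point of $X_T$ is uniformly distributed in $\PP^r(k)$. Moreover, $f_T$ depends only on the random choices made for the cells in $\cD(T)$. By Lemma~\ref{lma:cones}~(1), the values prescribed at $P_T$ are therefore independent and uniform. So $T$ fails with probability at most $c/|k|$, by \eqref{eq:density}.

Let $B'$ be the union of the sets $P_T$ over all cells that fail. Its expected size is at most $3gc/|k|$. Put $\kappa=\max\{3,3c/\eps'\}$. If $|k|\geq\kappa$, then some outcome has $|B'|\leq\eps'g$. The $f_T$ glue to a morphism $f$ on the partial normalization at $B\cup B'$. A constant map from a rational tree is unobstructed and has $\chi(\cT_{f_T})=r$. As in \eqref{eq:total chi}, it follows that $f$ is unobstructed with $\chi(\cT_f)\leq rm$.

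\medskip
\emph{Step 3: Conclusion.}
Apply Lemma~\ref{lma:base points} with $N=B\cup B'$. By \eqref{eq:chi} and \eqref{eq:counts}, we obtain an unobstructed system on $X$ of a degree $d_0$ with
\[
\rho(g,r,d_0)\leq\frac{\eps'g}{4}+(r+2)\,\frac{7\eps'g}{4}\leq\eps g\leq\rho(g,r,d).
\]
Hence $d_0\leq d\leq g-1$. Lemma~\ref{lma:lift} gives a line bundle of degree $d_0$ on $C$ with $r+1$ independent sections. Since $|k|\geq3$, the curve $X$ has a smooth $k$-point, and this lifts to a $K$-point of $C$. Twisting by a multiple of that point raises the degree to $d$.
\end{proof}

\end{document}
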